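# Efficient Concentration for Every Distribution: The Exact Price of Unseen Mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** A confidence interval for a mean can be valid in finite samples and still attain the width given by the central limit theorem (CLT), provided that prior knowledge of the tails is strong enough to drop out in the limit. We determine the best width when it is not. Our main result is an empirical Berry–Esseen inequality for every distribution with a finite mean. Its remainder involves only the observed range. Its leading term is a Gaussian quantile shifted by the bias of mass that the sample may have missed. This term is optimal, constant included, for bounded variables satisfying a Lyapunov condition, however small their variance, and under a moment bound of any order $p>1$. Two sharp thresholds follow. For bounded data, a valid 95% interval of CLT length exists exactly when both ends of the known range lie within about $0.80\,\sigma\sqrt n$ of the mean. Under a variance bound alone, an interval of that length around the sample mean exists exactly when the bound is at most about $1.44\,\sigma^2$.

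## 1. Introduction

Let $W_1,\dots,W_n$ be i.i.d. with law $P$ and mean $\mu=\mu(P)$, and put
$$S_n=\sqrt n(\bar W_n-\mu),\qquad \hat\sigma^2=\frac1n\sum_{i=1}^n(W_i-\bar W_n)^2,\qquad \hat R=\max_iW_i-\min_iW_i .$$
Let $Z$ be standard normal, with density $\varphi$, distribution function $\Phi=1-\Phi^c$ and upper quantiles $z_\alpha=\Phi^{-1}(1-\alpha)$.

The CLT suggests the bound $S_n\le\hat\sigma z_\alpha$, which has no finite-sample guarantee. For data in a known interval $[0,R]$ with variance $\sigma^2$, Romano and Wolf [20] and Austern and Mackey [1] constructed valid bounds that converge to $\sigma z_\alpha$. Such bounds are called *efficient*. Gaffke's bound [7, 24] is efficient [16], and so are the procedures of Zhu and Duchi [25] and Martinez-Taboada and Ramdas [13]. Ramdas and Martinez-Taboada [19] replaced boundedness by a known bound on a moment of order $p>2$.

These efficiency results concern a fixed law or its local perturbations, so that the prior bound eventually stops mattering. The corrections in [1], for example, are of order $R/(\sigma\sqrt n)$. The results do not give the best width when this ratio is of order one, as happens with a small variance or a cautious choice of $R$. Nor do they give it when only a variance bound is known. Some loss must eventually appear, because without any tail information no useful bound exists [2].

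One quantity accounts for the whole loss. For $\lambda\ge0$, define the *hidden bias*
$$\beta_P(\lambda)=\sup\big\{\sqrt n\,(\mu(P')-\mu(P)) : P'\text{ a probability law with } e^{-\lambda/n}P'\le P\big\}.$$
For each such $P'$, a sample from $P$ can be coupled to equal a sample from $P'$ with probability $e^{-\lambda}$. Our primary result, Theorem 1, states that for **every** $P$ with a finite mean and every $n\ge2\log(10/\eta)$,
$$\mathbb P\Big(S_n>\sup_{0\le\lambda<\log(1/\alpha)}\big\{\hat\sigma z_{\alpha e^\lambda}+\beta_P(\lambda)\big\}+\frac{45\log(10/\eta)\,\hat R}{\sqrt n}\Big)\le\alpha+\eta. \tag{1}$$
A model is needed only to bound $\beta_P$. For nonnegative data, $\beta_P(\lambda)$ is at most about $\lambda\mu/\sqrt n$. With $\rho=\mu/(\sigma\sqrt n)$, the leading term then becomes $\sigma$ times
$$w_\alpha(\rho)=\max_{z\le z_\alpha}\Big\{z+\rho\log\frac{\Phi^c(z)}{\alpha}\Big\}. \tag{2}$$
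This equals $z_\alpha$ whenever $\rho\le\alpha/\varphi(z_\alpha)$. So the range term of the empirical Bernstein inequality [15] can be removed entirely, even where it has the same order as the variance term.

Gaffke's bound, the shortest in the experiments of [16], does not have this property.

**Proposition 1 (Inefficiency of Gaffke's bound).** *Let nonnegative laws $Q_n$ satisfy Assumption (G) below, with $\mu_n/(\sigma_n\sqrt n)\to\rho\in(0,\infty)$. Let $L_n^G$ be Gaffke's lower confidence bound at level $\alpha$. Then $\sqrt n(\bar W_n-L_n^G)/\sigma_n$ converges in probability to the upper $\alpha$-quantile of $Z+\rho E$, where $E$ is an independent standard exponential variable. This limit is strictly larger than $w_\alpha(\rho)$.*

*Proof.* By definition, $\bar W_n-L_n^G$ is the conditional upper $\alpha$-quantile of
$$\Big(E_0\bar W_n-\sum_{i=1}^nE_i(W_i-\bar W_n)\Big)\Big/\sum_{i=0}^nE_i$$
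for i.i.d. standard exponential $E_i$. The Lindeberg CLT, applied given the data, yields the limit. If $z$ attains (2) and $\lambda=\log(\Phi^c(z)/\alpha)$, then
$$\mathbb P(Z+\rho E>w_\alpha(\rho))>\mathbb P(E>\lambda)\,\mathbb P(Z>z)=\alpha.\qquad\square$$

Section 2 gives a general lower bound, and Section 3 proves (1) and its two-sided form. Sections 4 and 5 show that the two bounds meet under range and moment constraints. Section 6 gives a tuning-free refinement, Section 7 compares limiting widths, and Section 8 discusses related work and limitations.

## 2. Defining Efficiency with Hidden Mass

We treat one-sided and two-sided bounds together by letting $\psi(x)$ denote either $x$ or $|x|$. From now on, $\beta_P$ is defined with $\psi(\mu(P')-\mu(P))$ in place of $\mu(P')-\mu(P)$. The levels $\alpha$ and $\delta$ lie in $(0,\frac12)$.

A statistic $\hat q_n$ is a *valid quantile bound* at level $\delta$ for a class $\mathcal P_n$ if $\mathbb P(\psi(S_n)>\hat q_n)\le\delta$ under every $P\in\mathcal P_n$. For $s\ge0$ and nondecreasing $\beta:[0,\infty)\to[0,\infty)$, define
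$$w_\alpha(s,\beta)=\inf\Big\{u:\ \mathbb P\big(\psi(sZ+\beta(\lambda))>u\big)\le\alpha e^{\lambda}\ \text{ for all }\lambda\ge0\Big\}. \tag{3}$$
For $\psi(x)=x$, this is the supremum in (1).

As in [1, 20], we compare bounds by the smallest constant that they stay below with probability tending to one.

**Proposition 2 (Asymptotic lower bound).** *Suppose that $S_n/a_n\Rightarrow sZ$ under laws $Q_n$, where $a_n>0$. Suppose also that for each $\lambda\ge0$ there are $P_n\in\mathcal P_n$, for all large $n$, with*
$$P_n\ge e^{-\lambda/n}Q_n,\qquad \sqrt n\,\psi(\mu(Q_n)-\mu(P_n))/a_n\to\beta(\lambda).$$
*If $\hat q_n$ is valid at level $\delta$ and $Q_n^n(\hat q_n\le ua_n)\to1$, then $u\ge w_\delta(s,\beta)$.*

*Proof.* Since $P_n^n\ge e^{-\lambda}Q_n^n$, validity gives
$$\delta e^\lambda\ge Q_n^n\Big(\psi\big(\sqrt n(\bar W_n-\mu(P_n))\big)>ua_n\Big)-o(1).$$
The right side has lower limit at least $\mathbb P(\psi(sZ+\beta(\lambda))>u)$. $\square$

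This bound uses one hidden component at a time. The content of Theorem 1 is that no other feature of a distribution forces a larger leading term.

### 2.1 Notation and elementary properties

Write $Q^{\lambda,x}$ for the mixture of $Q$, with weight $e^{-\lambda/n}$, and a point mass at $x$.

The number $w_\alpha(s,\beta)$ is the supremum, over $\lambda<\log(1/\alpha)$, of the upper $\alpha e^\lambda$-quantile of $\psi(sZ+\beta(\lambda))$. It is therefore nonnegative, positively homogeneous in $(s,\beta)$, and lower semicontinuous under pointwise convergence of $(s,\beta)$. It is nondecreasing in $\beta$, and 1-Lipschitz in $\beta$ for the uniform norm on $[0,\log(1/\alpha)]$. The infimum in (3) is attained.

**Lemma 1 (Upper semicontinuity).** *Let $\alpha_n\to\delta$ and $s_n\to s$. Let $\beta_n\le\beta+o(1)$ uniformly on compact sets, with $\beta$ continuous. Then $\limsup_n w_{\alpha_n}(s_n,\beta_n)\le w_\delta(s,\beta)$.*

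*Proof.* Put $w=w_\delta(s,\beta)$. If the claim fails, there are $u>w$ and, along a subsequence, $\lambda_n\to\lambda$ such that $\mathbb P(\psi(s_nZ+\beta_n(\lambda_n))>u)>\alpha_ne^{\lambda_n}$. Hence
$$\mathbb P(\psi(sZ+\beta(\lambda))\ge u)\ge\delta e^\lambda .$$
If $s>0$, the left side is strictly smaller than $\mathbb P(\psi(sZ+\beta(\lambda))>w)\le\delta e^\lambda$, a contradiction. If $s=0$, then $\beta(\lambda)\ge u$ and $\lambda\le\log(1/\delta)$. By continuity, $\beta(\lambda')>w$ for some $\lambda'<\log(1/\delta)$, which contradicts (3). $\square$

We apply Lemma 1 to random arguments by passing to almost surely convergent subsequences.

The next condition is used for optimality in the bounded and nonnegative models. It is never needed for validity.

**Assumption (G).** The laws $Q_n$ have means $\mu_n$ and variances $\sigma_n^2>0$, and
$$\frac{\mathbb E_{Q_n}|W_1-\mu_n|^3}{\sigma_n^3\sqrt n}=o\big((\log n)^{-3}\big).$$

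By Lyapunov's theorem, the weak law for triangular arrays and a union bound, (G) implies
$$\frac{S_n}{\sigma_n}\Rightarrow Z,\qquad \frac{\hat\sigma}{\sigma_n}\xrightarrow{p}1,\qquad \frac{\hat R\log n}{\sigma_n\sqrt n}\xrightarrow{p}0. \tag{4}$$

## 3. Efficient Concentration for Every Distribution

**Theorem 1 (Universal empirical Berry–Esseen bound).** *Let $P$ be any law on $\mathbb R$ with a finite mean. Let $\eta\in(0,\frac13]$, $\ell=\log(10/\eta)$ and $n\ge2\ell$. For either choice of $\psi$,*
$$\mathbb P\Big(\psi(S_n)>w_\alpha(\hat\sigma,\beta_P)+\frac{45\,\ell\,\hat R}{\sqrt n}\Big)\le\alpha+\eta .$$

By monotonicity, $\beta_P$ may be replaced by any upper bound. A data-dependent upper bound may also be used, at the cost of its failure probability.

**Remark 1 (The slack $\eta$ is necessary).** Take $\psi(x)=x$ and $\rho>\alpha/\varphi(z_\alpha)$. Let $\lambda>0$ maximize $z_{\alpha e^\lambda}+\rho\lambda$, let $Q$ be uniform on $\{-1,1\}$, and put $P_n=Q^{\lambda,-\rho\sqrt n}$. Then $\beta_{P_n}(t)\le\rho t+o(1)$ locally uniformly in $t$.

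Replace $45\ell$ by any fixed constant. Samples that miss the distant atom contribute at least $\alpha-o(1)$ to the error probability. Samples that contain it once contribute a further amount bounded away from zero, because on them the bound stays bounded while $S_n$ has a nondegenerate Gaussian limit. So no fixed constant gives level exactly $\alpha$.

### 3.1 Proof of Theorem 1

We condition on the observation farthest from a median. The other observations are then bounded and their sum is nearly Gaussian, but it has a random bias. The main step shows that the farthest observation pays for the randomness of this bias.

Put $\zeta=\sqrt{2\ell}$. We will use $\ell\ge3$ and $\mathbb P(|Z|>\zeta)\le e^{-\ell}$ repeatedly.

Let $c$ be a median of $P$. Let $U_i$ be the randomized probability integral transform of $|W_i-c|$, and put $E_i=-n\log U_i$. The pairs $(W_i,E_i)$ are i.i.d., $\mathbb P(E_i>\lambda)=e^{-\lambda/n}$, and
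$$|W_i-c|=r(E_i)/2$$
for a nonincreasing function $r:(0,\infty)\to[0,\infty)$. Thus $\Lambda=\min_iE_i$ is standard exponential. Let $I$ be the index attaining the minimum.

Let $P_\lambda$ be the law of $W_1$ given $E_1>\lambda$, with mean $m(\lambda)$ and variance $\sigma(\lambda)^2$. It is supported in the interval of length $r(\lambda)$ centered at $c$, and $e^{-\lambda/n}P_\lambda\le P$. Given $\Lambda=\lambda$, $I$ and $W_I$, the other $n-1$ observations are i.i.d. with law $P_\lambda$. Define
$$T=\sqrt n\,S_n,\qquad \hat v=\sqrt n\,\hat\sigma,\qquad v=\sqrt n\,\sigma(\ell),\qquad Y(\lambda)=n(m(\lambda)-\mu).$$

With $\gamma(t)=\mathbb E[W_1\mid E_1=t]$, we have $m(\lambda)=\frac1n\int_\lambda^\infty\gamma(t)e^{-(t-\lambda)/n}\,dt$. So $Y$ is absolutely continuous on bounded subintervals of $[0,\infty)$, and
$$|Y'(\lambda)|=|m(\lambda)-\gamma(\lambda)|\le r(\lambda)\quad\text{for almost every }\lambda. \tag{5}$$

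The proof uses two auxiliary results. The first, proved in Appendix A with a zero-bias coupling, gives the conditional Gaussian approximation.

**Lemma 2 (Conditional approximation).** *For almost every $\lambda\le\ell$ and every $x\ge0$,*
$$\mathbb P\big(|\hat v-v|>3\sqrt\ell\,r(\lambda)\mid\Lambda=\lambda\big)\le2e^{-\ell}, \tag{6}$$
$$\mathbb P\big(\psi(T)>x+10\ell r(\lambda)\mid\Lambda=\lambda\big)\le\mathbb P\big(\psi(vZ+Y(\lambda))>x\big)+3e^{-\ell}. \tag{7}$$

Definition (3) allows a conditional error of $\alpha e^\lambda$ at $\Lambda=\lambda$, and this has infinite integral against the density $e^{-\lambda}$. The second result, proved in Section 3.2, shows that a shift proportional to $r(\lambda)$ reduces the integral to $\alpha$.

**Lemma 3 (Compensation).** *Let $u\ge0$, and suppose that*
$$G(\lambda):=\mathbb P\big(\psi(vZ+Y(\lambda))>u\big)\le\alpha e^\lambda+e^{-\ell}\quad\text{for all }\lambda\ge0 .$$
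*Then*
$$\int_0^\infty e^{-\lambda}\,\mathbb P\big(\psi(vZ+Y(\lambda))>u+8\ell r(\lambda)\big)\,d\lambda\le\alpha+3e^{-\ell}.$$

To deduce the theorem, put $\omega(s)=w_\alpha(s,\sqrt n\beta_P)$. By homogeneity, we must bound $\mathbb P(\psi(T)>\omega(\hat v)+45\ell\hat R)$. Define the deterministic threshold
$$u=\inf_{s\ge0}\{\omega(s)+\zeta|s-v|\}\ge0 .$$
Since $\psi(Y(\lambda))\le\sqrt n\beta_P(\lambda)$, every $s\ge0$ satisfies
$$\begin{aligned}\mathbb P\big(\psi(vZ+Y(\lambda))>\omega(s)+\zeta|s-v|\big)&\le\mathbb P\big(\psi(sZ+Y(\lambda))>\omega(s)\big)+\mathbb P(|Z|>\zeta)\\&\le\alpha e^\lambda+e^{-\ell}.\end{aligned}$$
Letting the threshold decrease to $u$ verifies the hypothesis of Lemma 3.

The median $c$ lies between the sample extremes except with probability at most $2^{1-n}\le e^{-\ell}$. When it does, $r(\Lambda)\le2\hat R$. Together with (6), this shows that outside an event of probability at most $4e^{-\ell}$ we have $\Lambda\le\ell$ and
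$$\omega(\hat v)+45\ell\hat R\ \ge\ u-3\sqrt2\,\ell r(\Lambda)+22.5\,\ell r(\Lambda)\ \ge\ u+18\ell r(\Lambda).$$
By (7) and Lemma 3,
$$\mathbb P\big(\psi(T)>u+18\ell r(\Lambda),\ \Lambda\le\ell\big)\le\alpha+6e^{-\ell}.$$
The total is $\alpha+10e^{-\ell}=\alpha+\eta$. $\square$

### 3.2 Proof of Lemma 3: Compensation

Let $J(\lambda)$ be the probability in the integral. Define $\bar\lambda>0$ by $\alpha e^{\bar\lambda}=1-2e^{-\ell}$, and put
$$\lambda_0=\inf\{\lambda>0:2\zeta r(\lambda)<v\},\qquad\inf\emptyset=\infty .$$

*Large radius.* Let $0<\lambda<\min(\lambda_0,\bar\lambda)$. Then $G(\lambda)<1-e^{-\ell}\le\mathbb P(|Z|\le\zeta)$, so some $y\in[-\zeta,\zeta]$ satisfies $\psi(vy+Y(\lambda))\le u$. Since $v\le2\zeta r(\lambda)$, on the event $|Z|\le\zeta$ we get
$$\psi(vZ+Y(\lambda))\le u+2\zeta v\le u+8\ell r(\lambda).$$
Thus $J(\lambda)\le e^{-\ell}$. If $\lambda_0\ge\bar\lambda$, the integral is at most $e^{-\ell}+e^{-\bar\lambda}\le\alpha+3e^{-\ell}$, and we are done.

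*Small radius.* Suppose now that $\lambda_0<\bar\lambda$, so that $v>0$. For $x\in\mathbb R$ and $0\le\varepsilon\le1/(2\zeta)$, we claim that
$$\Phi^c(x+2\varepsilon)\le\Phi^c(x)-\varepsilon\varphi(x)+\tfrac12e^{-\ell}. \tag{8}$$
If $x>\zeta$, then $\varepsilon\varphi(x)\le\frac12e^{-\ell}$. If $x\le\zeta$, Jensen's inequality gives
$$\int_0^{2\varepsilon}\varphi(x+y)\,dy\ge2\varepsilon\varphi(x)e^{-x\varepsilon-2\varepsilon^2/3}\ge2\varepsilon\varphi(x)e^{-1/2-1/36}\ge\varepsilon\varphi(x).$$
This proves (8).

The function $G$ is a sum of one or two terms $\Phi^c(x)$, with $x=(u\mp Y(\lambda))/v$. By (5), each term has derivative at most $\varepsilon\varphi(x)$, where $\varepsilon=r(\lambda)/v$. For almost every $\lambda>\lambda_0$, inequality (8) therefore gives $J\le G-G'+e^{-\ell}$. Since $e^{-\lambda}(G-G')=-(e^{-\lambda}G)'$, and $J\le e^{-\ell}$ below $\lambda_0$,
$$\int_0^\infty e^{-\lambda}J(\lambda)\,d\lambda\le e^{-\ell}+e^{-\lambda_0}G(\lambda_0)\le\alpha+2e^{-\ell}.\qquad\square$$

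## 4. Application: Optimal Bounds for a Bounded Mean

In this section and the next, we use the settings
$$\eta_n=\delta/n,\qquad\alpha_n=\delta-2\eta_n,\qquad\ell_n=\log(10/\eta_n),$$
and put $\hat q_n=\infty$ for the finitely many $n<2\ell_n$.

Let $\mathcal P_n$ consist of all laws on $[0,R_n]$. In the one-sided case put $d(m)=m$; there we also allow $\mathcal P_n$ to contain all nonnegative laws with a finite mean. In the two-sided case put $d(m)=\max(m,R_n-m)$. Define
$$\hat q_n=\frac{w_{\alpha_n}(\hat\sigma,\hat\beta)+45\ell_n\hat R/\sqrt n}{2-\alpha_n^{-1/n}},\qquad\hat\beta(\lambda)=d(\bar W_n)\sqrt n\,(e^{\lambda/n}-1). \tag{9}$$
The denominator is positive because $\log(1/\alpha_n)\le\ell_n\le n/2$.

Write $w_\delta(\rho)$ for $w_\delta(1,\beta)$ with $\beta(\lambda)=\rho\lambda$. In the one-sided case this agrees with (2).

**Theorem 2 (Optimal width at every variance).** *The bound (9) is valid at level $\delta$ for every $n$. Let $Q_n\in\mathcal P_n$ satisfy (G), and put $\rho_n=d(\mu_n)/(\sigma_n\sqrt n)$, with no restriction on this sequence. Then under $Q_n$,*
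$$\hat q_n\le(1+o_p(1))\,\sigma_nw_\delta(\rho_n).$$
*For any $c<1$, no valid quantile bound is at most $c\,\sigma_nw_\delta(\rho_n)$ with $Q_n^n$-probability tending to one.*

*Proof.* If $e^{-\lambda/n}P'\le P$, then $\mu(P')\le e^{\lambda/n}\mu$. In the two-sided case we also have $R_n-\mu(P')\le e^{\lambda/n}(R_n-\mu)$. Hence $\beta_P(\lambda)\le d(\mu)\sqrt n(e^{\lambda/n}-1)$. Since $d$ is 1-Lipschitz,
$$w_{\alpha_n}(\hat\sigma,\beta_P)\le w_{\alpha_n}(\hat\sigma,\hat\beta)+(\alpha_n^{-1/n}-1)|S_n| .$$
An error requires $\psi(S_n)=|S_n|>0$, so validity follows from Theorem 1 by rearranging.

For the other claims, pass to a subsequence along which $\rho_n/(1+\rho_n)\to\tau\in[0,1]$. Put
$$a_n=\sigma_n(1+\rho_n),\qquad s=1-\tau,\qquad\beta(\lambda)=\tau\lambda .$$
Homogeneity and the two semicontinuity properties give $\sigma_nw_\delta(\rho_n)/a_n\to w_\delta(s,\beta)>0$. By (4), $\hat\sigma/a_n\to s$ and $\hat\beta/a_n\to\beta$ locally uniformly, both in probability, and the remainder in (9) is $o_p(a_n)$. Lemma 1 gives the upper bound.

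For the lower bound, apply Proposition 2 with $P_n=Q_n^{\lambda,x_n}$. Here $x_n=0$ in the one-sided case, and $x_n$ is the endpoint farthest from $\mu_n$ in the two-sided case. $\square$

We next find where the optimal width is Gaussian. The function maximized in (2) is strictly concave for $\rho>0$, and its derivative at $z_\delta$ is $1-\rho\varphi(z_\delta)/\delta$. In the two-sided case, put
$$\pi(y)=\mathbb P(|Z+y|>z_{\delta/2}).$$
By (3), $w_\delta(\rho)=z_{\delta/2}$ exactly when $\pi(\rho\lambda)\le\delta e^\lambda$ for all $\lambda$. In both cases, therefore, $w_\delta(\rho)=w_\delta(0)$ if and only if $\rho\le\rho^*_\delta$, where
$$\rho^*_\delta=\frac{\delta}{\varphi(z_\delta)}\ \ \text{(one-sided)},\qquad\rho^*_\delta=\inf_{y>0}\frac{y}{\log(\pi(y)/\delta)}\ \ \text{(two-sided)}.$$
Both thresholds are positive. At $\delta=0.05$ they are approximately $0.48$ and $0.80$.

The next result, proved in Appendix B, strengthens the optimality. It allows intervals with arbitrary centers, and it compares lower confidence bounds by their accuracy.

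**Theorem 3 (Phase transition).** *In the setting of Theorem 2, let $\rho_n\to\rho<\infty$.*

(a) *In the two-sided case, confidence intervals with coverage at least $1-\delta$ over $\mathcal P_n$ and length at most $(2z_{\delta/2}+o_p(1))\sigma_n/\sqrt n$ under $Q_n$ exist if and only if $\rho\le\rho^*_\delta$.*

(b) *In the one-sided case, let $\lambda^*\ge0$ maximize $z_{\delta e^\lambda}+\rho\lambda$. Every lower confidence bound $L_n$ with coverage at least $1-\delta$ over $\mathcal P_n$ satisfies*
$$\limsup_nQ_n^n\big(L_n>\mu_n-t\sigma_n/\sqrt n\big)\le\Phi(t-w_\delta(\rho))\quad\text{for all }t\ge\rho\lambda^*.$$
*The bound $\bar W_n-\hat q_n/\sqrt n$ attains equality. If $\rho\le\rho_\delta^*$, then $\lambda^*=0$, so it is asymptotically uniformly most accurate.*

## 5. Application: Optimal Bounds under a Moment Constraint

Fix $p>1$ and $M>0$, and let $\mathcal P=\{P:\mathbb E_P|W_1-\mu(P)|^p\le M^p\}$. Let $\hat\beta$ be the supremum of $\beta_P$ over all $P\in\mathcal P$ at Lévy distance less than $\sqrt{\ell_n/n}$ from the empirical law, with $\hat\beta=0$ if there is no such $P$. Define
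$$\hat q_n=w_{\alpha_n}(\hat\sigma,\hat\beta)+45\ell_n\hat R/\sqrt n .$$

**Theorem 4 (Optimal width under a moment bound).** *This bound is valid for $\mathcal P$ at level $\delta$ for every $n$. Fix $Q\in\mathcal P$ with a finite moment of some order $p'>\min(p,2)$, and let $\sigma^2$ be its variance if $p\ge2$. Put*
$$A=\big(M^p-\mathbb E_Q|W_1-\mu(Q)|^p\big)^{1/p},\qquad a_n=n^{1/\min(p,2)-1/2},$$
$$w^*=\begin{cases}w_\delta(\sigma,0),&p>2,\\ w_\delta(\sigma,\lambda\mapsto A\sqrt\lambda),&p=2,\\ A\,(\log(1/\delta))^{1-1/p},&1<p<2.\end{cases}$$
*Then $\limsup_n\hat q_n/a_n\le w^*$ almost surely under $Q$. For any $u<w^*$, no valid quantile bound is at most $ua_n$ with $Q^n$-probability tending to one.*

The case $p>2$ recovers, for i.i.d. data, the Gaussian limit of [19]. The new cases are $p\le2$.

*Proof.* The Lévy distance is at most the Kolmogorov distance. By the Dvoretzky–Kiefer–Wolfowitz inequality [14], the true law is excluded from the supremum with probability at most $2e^{-2\ell_n}\le\eta_n$. Theorem 1 then gives validity.

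Write $w^*=w_\delta(s,\beta)$. Here $s=\sigma$ if $p\ge2$ and $s=0$ otherwise, while $\beta(\lambda)=A\lambda^{1-1/p}$ if $p\le2$ and $\beta=0$ otherwise.

Let $P\in\mathcal P$ and $e^{-\lambda/n}P'\le P$. The measure $P-e^{-\lambda/n}P'$ has mass at most $\lambda/n$. Hölder's inequality for this measure gives
$$e^{-\lambda/n}|\mu(P')-\mu(P)|\le\Big(\frac\lambda n\Big)^{1-1/p}\Big(M^p-e^{-\lambda/n}\int|x-\mu(P)|^p\,dP'(x)\Big)^{1/p}.$$
Almost surely, the empirical law converges weakly to $Q$. So do any sequences $P_n,P_n'$ admissible in the definition of $\hat\beta(\lambda_n)$ with $\lambda_n$ bounded. The moment bound gives uniform integrability, and hence $\mu(P_n)\to\mu(Q)$. By Fatou's lemma, the last factor in the display has upper limit at most $A$. Thus $\hat\beta/a_n\le\beta+o(1)$ locally uniformly.

Almost surely $\hat R=O(n^{1/p'})$, so the remainder is $o(a_n)$. Moreover $\hat\sigma/a_n\to s$ almost surely and $S_n/a_n\Rightarrow sZ$. For $p<2$, both facts follow from the Marcinkiewicz–Zygmund strong law, applied to $W_i^2$ and to $W_i$. Lemma 1 now gives the upper bound.

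For the lower bound, take $P_n=Q$ when $\beta(\lambda)=0$. Otherwise fix $0<A'<A$, put $\varepsilon=1-e^{-\lambda/n}$, and take $P_n=Q^{\lambda,x_n}$ with $x_n=\mu(Q)-A'\varepsilon^{-1/p}$. The mean moves by $A'\varepsilon^{1-1/p}$, and the central $p$-th moment tends to $M^p-A^p+A'^p<M^p$. Apply Proposition 2 and let $A'\uparrow A$. $\square$

**Corollary 1 (A loose variance bound can be free).** *Let $p=2$, $\sigma>0$ and $z=z_{\delta/2}$. The optimal two-sided width $w^*$ equals the CLT width $\sigma z$ if and only if*
$$M^2\le\sigma^2\Big(1+\frac{\delta}{z\varphi(z)}\Big).$$
*The optimal one-sided width equals $\sigma z_\delta$ if and only if $M=\sigma$.*

*Proof.* Assume $A>0$, since the case $A=0$ is immediate. By (3), the two-sided width is $\sigma z$ exactly when $\log(\pi(y)/\delta)\le\sigma^2y^2/A^2$ for all $y>0$. We have
$$\pi'(y)=2\varphi(z)e^{-y^2/2}\sinh(zy),\qquad\pi(y)=2e^{-y^2/2}\int_z^\infty\cosh(xy)\varphi(x)\,dx\ge\delta e^{-y^2/2}\cosh(zy).$$
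Hence $\pi'(y)/\pi(y)\le2z\varphi(z)y/\delta$, and so $\log(\pi(y)/\delta)\le z\varphi(z)y^2/\delta$. The ratio of the two sides tends to one as $y\downarrow0$. The condition is therefore $z\varphi(z)/\delta\le\sigma^2/A^2$, where $A^2=M^2-\sigma^2$.

In the one-sided case, $\sigma z_{\delta e^\lambda}+A\sqrt\lambda>\sigma z_\delta$ for all small $\lambda>0$. $\square$

## 6. Computational Refinement with the Bayesian Bootstrap

The constant 45 makes Theorem 1 conservative unless $\hat R$ is much smaller than $\hat\sigma\sqrt n$. For nonnegative data, a related conditioning argument gives a bound with no remainder constant and no tuning parameter.

Let $(D_1,\dots,D_n)$ be uniform on the probability simplex and independent of the data. The Bayesian bootstrap [21] distribution function of the mean is
$$B(x)=\mathbb P\Big(\sum_{i=1}^nD_iW_i\le x\ \Big|\ W_1,\dots,W_n\Big).$$
With $W_{(1)}=\min_iW_i$, define
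$$L_n=\inf\Big\{\Big(\frac{\delta\,W_{(1)}\,x^{n-1}}{B(x)}\Big)^{1/n}:\ x>0,\ \ xB(x)>\delta W_{(1)}\Big\}.$$

**Theorem 5 (Tuning-free lower confidence bound).** *For every $n\ge2$ and every nonnegative law with finite mean $\mu$, we have $\mathbb P(L_n>\mu)\le\delta$. If nonnegative laws $Q_n$ satisfy (G) and $\mu_n/(\sigma_n\sqrt n)\to\rho\in(0,\infty)$, then $L_n$ attains the optimal one-sided width:*
$$\sqrt n(\bar W_n-L_n)/\sigma_n\le w_\delta(\rho)+o_p(1).$$

*Proof.* We use the theorem of Vlassis and Thomas [24], which is restated in [16, Thm. 2.1]. Let $X_1,\dots,X_k$ be independent and nonnegative with means at most one, and let $(D_0,\dots,D_k)$ be independent of them and uniform on the simplex. Then $K=\mathbb P(\sum_{i\ge1}D_iX_i\le1\mid X)$ satisfies $\mathbb P(K\le a)\le a$ for all $a\ge0$.

If $\mu=0$, then $L_n=0$, so assume $\mu>0$. Write $W_i=F^{-1}(U_i)$ with $U_i$ i.i.d. uniform, and put
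$$H(u)=\int_u^1F^{-1}(t)\,dt,\qquad m(u)=\frac{H(u)}{1-u}\ge\mu .$$
Given $U_{(1)}=\min_iU_i=u$, the other observations are i.i.d. with mean $m(u)$ and are at least $W_{(1)}=F^{-1}(u)$. Apply the quoted theorem to their rescalings $(W_i-W_{(1)})/(m(u)-W_{(1)})$. It gives
$$\mathbb P\big(B(m(u))\le a\mid U_{(1)}=u\big)\le a .$$
If $m(u)=W_{(1)}$, this holds because $B(m(u))=1$. With $x=m(U_{(1)})$, it follows that
$$\mathbb P\Big(B(x)\le\frac{\delta W_{(1)}x^{n-1}}{\mu^n}\Big)\le\frac{\delta}{\mu^n}\int_0^1nH(u)^{n-1}F^{-1}(u)\,du=\delta .$$
Outside this event, $x$ is admissible in the definition of $L_n$ because $x\ge\mu$, and it gives a value below $\mu$. This proves validity.

For the width, put $s_n=\sigma_n/\sqrt n$. By (4), $\hat R/\mu_n\to0$ and $\bar W_n/\mu_n\to1$ in probability. The conditional Lindeberg CLT gives
$$\sup_y|B(\bar W_n-ys_n)-\Phi^c(y)|\xrightarrow{p}0 .$$
The infimum defining $L_n$ may be restricted to $x$ between the sample extremes. For such an admissible $x=\bar W_n-ys_n$, put $\lambda=\log(xB(x)/(\delta W_{(1)}))>0$. Uniformly in $x$,
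$$y\le z_\delta+o_p(1),\qquad\lambda=\log(\Phi^c(y)/\delta)+o_p(1),\qquad x/(ns_n)=\rho+o_p(1).$$
The value at $x$ is $xe^{-\lambda/n}$, and $(\bar W_n-xe^{-\lambda/n})/s_n\le y+\lambda x/(ns_n)$. Comparison with (2) finishes the proof. $\square$

## 7. Numerical Evaluation

The table gives limiting half-widths of 95% intervals for data in $[0,R_n]$ with $\mu_n=R_n/2$, in units of $\sigma_n/\sqrt n$. The entries are rounded values of limit formulas, not simulations. The first three rows use a one-sided bound at level $0.025$ on each side.

| $\rho$ | 0.25 | 0.5 | 0.75 | 1 | 2 |
|---|---|---|---|---|---|
| Gaffke (Proposition 1) | 2.28 | 2.78 | 3.43 | 4.19 | 7.63 |
| Zhu–Duchi generalized binomial | 1.97 | 2.37 | 3.10 | 3.93 | 7.49 |
| Theorem 5 | 1.96 | 1.99 | 2.40 | 3.03 | 6.14 |
| Theorem 2, two-sided | 1.96 | 1.96 | 1.96 | 2.33 | 4.75 |

For the second row, the p-value of [25] for a candidate mean $m$ is a ratio of two integrals of $\prod_i(1+s(W_i/m-1))$ in $s$, with the largest observation omitted. A second-order expansion of this log-concave integrand shows that, at $m=\bar W_n-t\sigma_n/\sqrt n$, the p-value tends to $\Phi^c(t)/\Phi(1/\rho-t)$. The resulting width exceeds the Gaussian width for every $\rho>0$.

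## 8. Discussion and Related Work

Bahadur and Savage [2] used a small, distant mass to rule out assumption-free inference for a mean. Theorem 1 is a quantitative converse: up to a term in the observed range, this is the only obstruction, and (3) is its exact cost. The efficiency theory of Romano and Wolf [20] and Austern and Mackey [1] is the case in which the hidden bias vanishes in the limit.

Several ingredients have precedents. The hidden bias is the resilience modulus of Steinhardt, Charikar and Valiant [22] at scale $1/n$. Distant atoms drive lower bounds in Catoni [4]. Trimming and truncation describe optimal rates, up to constant factors, in Dang et al. [6] and Hammouda, Minsker and Ndaoud [10]. At the scale of large deviations, a switch between reweighting the data and adding a boundary atom is familiar from the divergence used by Honda and Takemura [11]. Formula (2) is its counterpart at a fixed confidence level.

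Conditioning on extreme observations and applying a CLT to the rest appears in LePage, Woodroofe and Zinn [12], Hall and Wang [9], Müller [17], and Oliveira, Orenstein and Rico [18]. Müller uses it for inference with an extreme value model for the tails. Lemma 3 is the step that makes a tail model unnecessary here. The use of a bounded zero-bias coupling in Appendix A follows [1].

Three limitations remain. First, the remainder in Theorem 1 is large when an extreme observation is actually seen. Remark 1 shows that some such penalty is unavoidable, and we claim no optimality for Poisson-type arrays, although validity still holds for them. Second, apart from Theorem 3(a), the two-sided optimality statements concern intervals centered at the sample mean. Third, the proofs use i.i.d. real-valued observations, whereas [13, 19] allow martingale dependence and [24, 25] allow non-identical laws.

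## Appendix A. Proof of Lemma 2: Conditional Approximation

We first prove a Gaussian tail comparison for bounded sums.

**Lemma A.1 (Shifted Gaussian tails).** *Let $X$ be a sum of independent centered variables, each taking values in an interval of length $r$, and let $\operatorname{Var}X=s^2$. For all $\ell\ge3$ and $x\in\mathbb R$,*
$$\mathbb P(X>x+7.2\,\ell r)\le\mathbb P(sZ>x)+e^{-\ell}.$$

*Proof.* We first show that, for $s>0$ and every real $z$,
$$\mathbb P\Big(X>sz+r+r\big(z^2+\tfrac32\big)e^{(|z|+1)r/s}\Big)\le\Phi^c(z). \tag{10}$$
By scaling, take $s=1$. The function $f(t)=\Phi(t\wedge z)\Phi^c(t\vee z)/\varphi(t)$ is positive and Lipschitz. With $g(t)=tf(t)$, it solves Stein's equation
$$f'(t)-g(t)=\Phi^c(z)-\mathbf 1\{t>z\}.$$

Let $h(t)=t+\varphi(t)/\Phi(t)$. Then $f'/f=h(t)$ for $t<z$, and $f'/f=-h(-t)$ for $t>z$. The standard Mills ratio bounds give $0<h(t)\le\min(1,1/|t|)$ for $t<0$. For $t\ge0$ we have $0<h(t)\le t+2\varphi(t)$. Thus $0<h(t)\le t_++1$ and $0\le1+th(t)\le t_+^2+\frac32$ for all $t$, which yields
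$$|f'|\le(|z|+1)f,\qquad0\le g'\le\big(z^2+\tfrac32\big)f .$$
With $\kappa=r(z^2+\frac32)e^{(|z|+1)r}$, it follows that $|g(t')-g(t)|\le\kappa f(t)$ whenever $|t'-t|\le r$.

The zero-bias construction ([8]; [5, Lem. 2.8]) provides an absolutely continuous variable $X^\star$ with $|X^\star-X|\le r$ and $\mathbb EF'(X^\star)=\mathbb E[XF(X)]$ for all Lipschitz $F$. Taking $F=f(\cdot-\kappa)$ gives
$$\Phi^c(z)-\mathbb P(X^\star>z+\kappa)=\mathbb E\big[g(X-\kappa)+\kappa f(X-\kappa)-g(X^\star-\kappa)\big]\ge0 .$$
Since $X\le X^\star+r$, this proves (10).

Now let $\zeta=\sqrt{2\ell}$. The lemma is trivial for $x<-\zeta s$, so assume $x\ge-\zeta s$.

If $s>(\zeta+1)r$, apply (10) with $z=\min(x/s,\zeta)$. The shift is at most $r(1+e(2\ell+\frac32))\le7.2\,\ell r$, and $\Phi^c(\zeta)\le e^{-\ell}$.

If $s\le(\zeta+1)r$, then $2\zeta s\le6\ell r$, so $x+7.2\,\ell r\ge\zeta s+\ell r/3$. Bernstein's inequality [3, Thm. 2.10] gives $\mathbb P(X>\zeta s+\ell r/3)\le e^{-\ell}$. $\square$

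We now prove Lemma 2. Fix $0<\lambda\le\ell$ and write $r=r(\lambda)$.

*Comparing variances.* The law $P_\lambda$ is a mixture of $P_\ell$ and another law, and the second component has weight $\varepsilon\le\ell/n$. Both are supported in the same interval of length $r$. Hence
$$(1-\varepsilon)\sigma(\ell)^2\le\sigma(\lambda)^2\le\sigma(\ell)^2+\varepsilon r^2,$$
which gives $|\sqrt n\,\sigma(\lambda)-v|\le\sqrt\ell\,r$. Since $\sigma(\lambda)\le r/2$ and $n\ge6$,
$$|\sqrt k\,\sigma(\lambda)-v|\le\big(\sqrt\ell+\tfrac12\big)r\qquad\text{for }k\in\{n-2,n-1\}. \tag{11}$$

*Proof of (6).* Let $V^2$ be the sum of squared deviations of the $n-1$ observations other than $W_I$ from their average. Then $V\le\hat v\le V+r$.

Maurer and Pontil [15, Thm. 10] show the following for $k\ge2$ i.i.d. variables in an interval of length $r$. Except with probability $2e^{-\ell}$, the square root of the unbiased sample variance is within $r\sqrt{2\ell/(k-1)}$ of the standard deviation. With $k=n-1$, this says that $|V-\sqrt{n-2}\,\sigma(\lambda)|\le\zeta r$. On this event,
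$$-\big(\zeta+\sqrt\ell+\tfrac12\big)r\le\hat v-v\le(\zeta+\sqrt\ell+1)r,$$
where the upper bound uses $\sqrt{n-2}\,\sigma(\lambda)\le v+\sqrt\ell\,r$. Finally, $\zeta+\sqrt\ell+1\le3\sqrt\ell$ for $\ell\ge3$.

*Proof of (7).* Write
$$T=Y(\lambda)+(W_I-m(\lambda))+X,\qquad X=\sum_{i\ne I}(W_i-m(\lambda)).$$
Here $|W_I-m(\lambda)|\le r$, and $X$ has conditional standard deviation $s=\sqrt{n-1}\,\sigma(\lambda)$. By (11), $r+\zeta|s-v|+7.2\,\ell r\le10\ell r$. Lemma A.1 therefore gives
$$\begin{aligned}\mathbb P(T>x+10\ell r\mid\Lambda=\lambda)&\le\mathbb P\big(sZ+Y(\lambda)>x+\zeta|s-v|\big)+e^{-\ell}\\&\le\mathbb P(vZ+Y(\lambda)>x)+\tfrac32e^{-\ell}.\end{aligned}$$
For $\psi(x)=|x|$, add the corresponding bound for $-T$. $\square$

## Appendix B. Proof of Theorem 3: Phase Transition

Put $s_n=\sigma_n/\sqrt n$ and $\Delta_n=(\bar W_n-\mu_n)/s_n$. Define $\chi_n$ by setting $(x-\mu_n)/\sigma_n$ to zero where its absolute value exceeds $\sqrt n/\log n$, and then centering under $Q_n$. By (G), $\chi_n$ differs from $(x-\mu_n)/\sigma_n$ by $o(1)$ in $L^2(Q_n)$. Also $\sup|\chi_n|=o(\sqrt n)$.

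For fixed $\theta$ and large $n$, the law $dQ_{n,\theta}=(1+\theta\chi_n/\sqrt n)\,dQ_n$ therefore has mean $\mu_n+(\theta+o(1))s_n$. A Taylor expansion gives
$$\log\frac{dQ_{n,\theta}^n}{dQ_n^n}=\theta\Delta_n-\frac{\theta^2}2+o_p(1). \tag{12}$$
In the two-sided case, reflect the data if necessary so that $d(\mu_n)=\mu_n$. The law $P_n=(Q_{n,\theta})^{\lambda,0}$ then lies in $\mathcal P_n$ and satisfies
$$P_n^n\ge e^{-\lambda}Q_{n,\theta}^n,\qquad\mu(P_n)=\mu_n+(\theta-\rho\lambda+o(1))s_n. \tag{13}$$

*Part (a).* Sufficiency follows from Theorem 2. For necessity, suppose that such intervals exist, and write their midpoints as $\bar W_n+\xi_ns_n$. Along a subsequence, $(\Delta_n,\xi_n)\Rightarrow(\Delta,\xi)$ in $\mathbb R\times[-\infty,\infty]$ under $Q_n$.

By (12) and Le Cam's third lemma [23, Ch. 6], the pair also converges under $Q_{n,\theta}$. In the limit $\Delta\sim N(\theta,1)$, and the conditional law $\nu_x$ of $\xi$ given $\Delta=x$ does not depend on $\theta$. The length bound persists by contiguity. Coverage and (13) now give
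$$\mathbb P_\theta\big(|\Delta-\theta+\xi+\rho\lambda|>z_{\delta/2}\big)\le\delta e^\lambda\qquad\text{for all }\theta\in\mathbb R,\ \lambda\ge0 .$$

Average this inequality over $\theta\in[-K,K]$. In the resulting integral against $\varphi(x-\theta)\,dx\,d\theta/(2K)$, replacing the restriction $|\theta|\le K$ by $|x|\le K$ changes the value by $O(1/K)$. With $\bar\nu_K=\frac1{2K}\int_{-K}^K\nu_x\,dx$, we obtain
$$\int\pi(\xi+\rho\lambda)\,\bar\nu_K(d\xi)\le\delta e^\lambda+O(1/K).$$
The continuous function $\pi$ on $[-\infty,\infty]$ has its unique minimum, $\delta$, at zero. The case $\lambda=0$ therefore shows that $\bar\nu_K$ converges to the point mass at zero. Hence $\pi(\rho\lambda)\le\delta e^\lambda$ for all $\lambda$, that is, $\rho\le\rho_\delta^*$.

*Part (b).* Fix $\varepsilon>0$, and take $\lambda=\lambda^*$ and $\theta=-(t-\rho\lambda^*+\varepsilon)<0$. By (13), $\mu(P_n)<\mu_n-ts_n$ for large $n$. Coverage then implies
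$$Q_{n,\theta}^n(L_n>\mu_n-ts_n)\le\delta e^{\lambda^*}.$$
By (12) and the Neyman–Pearson lemma, the upper limit of the $Q_n^n$-probability of this event is at most
$$\Phi(|\theta|-z_{\delta e^{\lambda^*}})=\Phi(t+\varepsilon-w_\delta(\rho)).$$
Let $\varepsilon\downarrow0$. Attainment follows from Theorem 2 and (4). $\square$
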